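\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HS}{\mathrm{H}_S}
\newcommand{\PS}{\mathrm{P}_S}
\DeclareMathOperator{\Betti}{Betti}
\DeclareMathOperator{\nc}{nc}
\DeclareMathOperator{\UU}{U}
\DeclareMathOperator{\ZZ}{Z}

\title[Cyclotomic exponents and chains of Betti elements]
{Cyclotomic exponents and chains of Betti elements:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

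\begin{abstract}
Ciolan, Garc\'ia-S\'anchez, Herrera-Poyatos and Moree proved that the
cyclotomic exponent sequence of a numerical semigroup detects those Betti
elements below which the Betti elements form a chain, and that the exponent at
such an element is its number of $R$-classes minus one. We give a short,
self-contained proof of the full theorem. The relations attached to a chain of
Betti elements can be listed so that one side of each involves only new
variables. They therefore form a regular sequence, and the exponent can be read
off from its Hilbert series. The same argument yields the other two main results
of their paper. It also settles a case that they left open: a numerical
semigroup with at most two non-zero exponents, apart from those at $1$ and at
the minimal generators, is a complete intersection.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a \emph{numerical semigroup}, that is, a cofinite additive submonoid
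of $\N=\{0,1,2,\dots\}$, and let $A$ be its set of minimal generators. We assume
throughout that $S\ne\N$. (For $S=\N$ the sets $\Betti(S)$ and $\E(S)$ below are
empty, so there is nothing to compare.) The \emph{Hilbert series} and the
\emph{semigroup polynomial} of $S$ are
\[
 \HS(x)=\sum_{s\in S}x^s,\qquad
 \PS(x)=(1-x)\HS(x)=1+(x-1)\sum_{g\in\N\setminus S}x^g .
\]
There is exactly one way to write
\[
 \PS(x)=\prod_{j\ge1}(1-x^j)^{e_j},\qquad e_j\in\Z,
\]
in $\Z[\![x]\!]$. Following \cite{CGM}, one calls $(e_j)_{j\ge1}$ the
\emph{cyclotomic exponent sequence} of $S$.

This note reproves the three main theorems of Ciolan, Garc\'ia-S\'anchez,
Herrera-Poyatos and Moree \cite{CGHM} on this sequence. The first one covers the
integers with at most one factorization.

\begin{theorem}[{\cite[Theorem 1.1]{CGHM}}]\label{thm:generators}
The exponents of $S$ satisfy:
\begin{enumerate}[{\rm a)}]
\item $e_1=1$;
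\item $e_j=0$ if $j\ge2$ and $j\notin S$;
\item $e_j=-1$ if $j\in A$;
\item $e_j=0$ if $j\in S\setminus A$ is positive and has a unique factorization.
\end{enumerate}
\end{theorem}

The second one is the central result of \cite{CGHM}. It compares
\[
 \E(S)=\{d\ge2 : e_d\ne0,\ d\notin A\}
\]
with the set $\Betti(S)$ of Betti elements, which are the $s\in S$ whose number
$\nc(s)$ of $R$-classes exceeds one (see Section~\ref{sec:betti}). Both sets are
ordered by the relation $a\le_S b$, meaning $b-a\in S$. A \emph{chain} is a
totally ordered set, possibly empty. For a partially ordered set $P$, let
$\UU(P)$ consist of the $p\in P$ for which $\{q\in P:q\le p\}$ is a chain.

\begin{theorem}[{\cite[Theorem 1.2]{CGHM}}]\label{thm:main}
We have $\UU(\Betti(S))=\UU(\E(S))$, and $e_b=\nc(b)-1$ for every $b$ in this
set.
\end{theorem}

The third one concerns the \emph{Betti-sorted} and \emph{Betti-divisible}
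semigroups of \cite{GH}, for which $\Betti(S)$ is a chain under $\le_S$ and
under divisibility, respectively.

\begin{theorem}[{\cite[Theorem 1.3]{CGHM}}]\label{thm:families}
The semigroup $S$
\begin{enumerate}[{\rm a)}]
\item is Betti-sorted exactly when $\E(S)$ is a chain under $\le_S$;
\item is Betti-divisible exactly when $\E(S)$ is a chain under divisibility;
\item has a single Betti element exactly when $|\E(S)|=1$.
\end{enumerate}
\end{theorem}

The only earlier proof of Theorem~\ref{thm:main} known to us is the original
one \cite[Section 5]{CGHM}. It builds on the theory of isolated factorizations
from \cite{GH}, introduces Betti restricted factorizations, proves a
connectivity statement and a counting recurrence for them, and then treats the
two inclusions by separate inductions. We need none of these tools. Instead, we
observe that the relations attached to a chain of Betti elements have a
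triangular shape (Lemma~\ref{lem:chain}). If the Betti elements below $s$ form a
chain, the ring defined by their relations therefore has an explicit product as
its Hilbert series. This product agrees with $\HS$ in all degrees $t\le_S s$,
which is enough to determine $e_s$. The argument does not require $s$ to be a
Betti element, and so it gives both inclusions at once.

The closest precedent for this approach is the work of Garc\'ia-S\'anchez and
Herrera-Poyatos \cite{GH}. They show that Betti-sorted numerical semigroups are
free, hence complete intersections, and our proof can be seen as a version of
that fact for the part of $S$ below a given element. In particular,
Lemma~\ref{lem:chain} is a variant of \cite[Lemma 3.12]{GH}, with $R$-classes in
place of isolated factorizations. Lemmas~\ref{lem:relations}
and~\ref{lem:triangular} are standard, and Lemma~\ref{lem:support} is the
argument used for gaps in \cite[Section 4]{CGHM}. We include proofs of all of
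them.

The background to these results is the conjecture of Ciolan, Garc\'ia-S\'anchez
and Moree \cite[Conjecture 1]{CGM} that $S$ is a complete intersection whenever
it is \emph{cyclotomic}, that is, whenever $\E(S)$ is finite. The case $|A|=4$
is proved in recent preprints of Xing \cite{Xing} and Niederdrenk \cite{Nie}.
Our method handles another case, which is posed as an open problem in
\cite[Section 7.1]{CGHM}.

\begin{theorem}\label{thm:two}
If $|\E(S)|\le2$, then $S$ is a complete intersection.
\end{theorem}

Sections~\ref{sec:pre} and~\ref{sec:gaps} collect the elementary facts that we
use about binomials and power series. Theorems~\ref{thm:generators}
and~\ref{thm:main} are proved in Section~\ref{sec:main}, and
Theorem~\ref{thm:families} in Section~\ref{sec:families}.
Section~\ref{sec:app}, on which nothing else depends, contains the proof of
Theorem~\ref{thm:two}.

\section{Preliminaries}\label{sec:pre}

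Let $\Q[X]=\Q[X_a:a\in A]$, graded by $\deg X_a=a$. For a proper homogeneous
ideal $J$ we put
\[
 G_J(x)=\sum_{t\in S}\dim_\Q(\Q[X]/J)_t\;x^t .
\]
This is the Hilbert series of $\Q[X]/J$, because the degree of every monomial
lies in $S$.

\subsection{Betti elements and their relations \cite{RG}}\label{sec:betti}

We identify the \emph{factorizations} of $s\in S$ with the monomials of degree
$s$, and denote the set of these by $\ZZ(s)$. Join two elements of $\ZZ(s)$ when
they have a variable in common. The connected components of this graph are the
\emph{$R$-classes} of $s$. Thus monomials in different $R$-classes of $s$ are
coprime. The elements of $A\cup\{0\}$ have a unique factorization, so they are
not Betti elements.

Given $b\in\Betti(S)$, pick one monomial from each $R$-class of $b$, say
$v,u_1,\dots,u_r$, where $r=\nc(b)-1$. We call $u_1-v,\dots,u_r-v$ a
\emph{system of relations at $b$} with \emph{base} $v$.

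\begin{lemma}\label{lem:relations}
Let $s\in S$. Choose a system of relations at each Betti element $b\le_S s$, and
let $J$ be the ideal that they generate. Then $\dim(\Q[X]/J)_t=1$ for all
$t\in S$ with $t\le_S s$.
\end{lemma}

\begin{proof}
The elements of $J$ vanish at $(1,\dots,1)$, so $J$ contains no monomial. It
remains to show that all monomials of degree $t$ are congruent modulo $J$, which
we do by induction on $t$. If two of them share a variable $X_a$, divide by
$X_a$ and apply the induction hypothesis to $t-a$. Hence monomials in the same
$R$-class are congruent. If there are several $R$-classes, then $t$ is a Betti
element, and the relations at $t$ link them.
\end{proof}

\subsection{Hilbert series of triangular sequences \cite{Sta}}

Let $f_i=u_i-v_i$ for $1\le i\le k$, where $u_i$ and $v_i$ are monomials of the
same degree $d_i>0$. We call the sequence $f_1,\dots,f_k$ \emph{triangular} if,
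for each $i$, no variable of $u_i$ occurs in $v_i$ or in $f_1,\dots,f_{i-1}$.

\begin{lemma}\label{lem:triangular}
If $J$ is generated by a triangular sequence with degrees $d_1,\dots,d_k$, then
\[
 G_J(x)=\frac{\prod_{i=1}^k(1-x^{d_i})}{\prod_{a\in A}(1-x^a)} .
\]
\end{lemma}

\begin{proof}
For $k=0$ both sides count monomials by degree. Let $k\ge1$, let
$J'=(f_1,\dots,f_{k-1})$, and let $Y$ be the set of variables of $u_k$. By
triangularity, $\Q[X]/J'$ is a polynomial ring in $Y$ over a ring containing the
image of $v_k$. If $g$ is a non-zero element of this polynomial ring, then
$u_kg$ has larger total degree in $Y$ than $g$, while $v_kg$ does not. So
multiplication by $f_k$ is injective on $\Q[X]/J'$. It raises degrees by $d_k$
and has cokernel $\Q[X]/J$, whence $G_J=(1-x^{d_k})G_{J'}$. Induction on $k$
finishes the proof.
\end{proof}

\section{Cyclotomic exponents and gaps}\label{sec:gaps}

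Write $[x^t]F$ for the coefficient of $x^t$ in $F$. For any integers
$c_1,c_2,\dots$ and any $t\ge1$,
\begin{equation}\label{eq:coefficient}
 [x^t]\prod_{d\ge1}(1-x^d)^{c_d}=-c_t+[x^t]\prod_{1\le d<t}(1-x^d)^{c_d}.
\end{equation}
Solving for $c_1,c_2,\dots$ in turn, we see that every $F\in\Z[\![x]\!]$ with
$F(0)=1$ equals $\prod_{d\ge1}(1-x^d)^{c_d(F)}$ for unique integers $c_d(F)$.
By uniqueness, $c_d(F/G)=c_d(F)-c_d(G)$. In particular, $e_1=c_1(\HS)+1$, and
$e_d=c_d(\HS)$ for $d\ge2$.

A series $F$ is \emph{supported on} $M\subseteq\N$ if $[x^t]F=0$ for
$t\notin M$. If $M$ is a submonoid of $\N$, this property is preserved by
products. By the geometric series, it is also preserved by inverting a series
with constant term $1$.

\begin{lemma}\label{lem:support}
Let $F\in\Z[\![x]\!]$ have constant term $1$ and be supported on a submonoid $M$
of $\N$. Then $c_d(F)=0$ for all $d\in\N\setminus M$.
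\end{lemma}

\begin{proof}
Otherwise, take the least $t\notin M$ with $c_t(F)\ne0$. The product over $d<t$
in \eqref{eq:coefficient} is then supported on $M$. Hence $[x^t]F=-c_t(F)\ne0$,
a contradiction.
\end{proof}

For $F=\HS$ and $M=S$ this gives parts a) and b) of
Theorem~\ref{thm:generators}, and thus $\E(S)\subseteq S$. A different choice of
$M$ shows that the exponent at $s$ depends only on the coefficients below $s$.
(A similar support argument, for logarithms, appears in \cite[Lemma 2.16]{Nie}.)

\begin{lemma}\label{lem:local}
Let $s\in S\setminus\{0\}$ and let $G\in\Z[\![x]\!]$ be supported on $S$. If
$[x^t]G=1$ for all $t\in S$ with $t\le_S s$, then $e_s=c_s(G)$.
\end{lemma}

\begin{proof}
The series $\HS-G$ is supported on $T=\{t\in S:t\not\le_S s\}$, and
$T+S\subseteq T$. Since $1/G$ is supported on $S$, the quotient
$\HS/G=1+(\HS-G)/G$ is supported on the submonoid $T\cup\{0\}$, which does not
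contain $s$. By Lemma~\ref{lem:support}, $e_s-c_s(G)=c_s(\HS/G)=0$.
\end{proof}

\section{Cyclotomic exponents and Betti elements}\label{sec:main}

\subsection{Chains of Betti elements}

The proof rests on the following observation.

\begin{lemma}\label{lem:chain}
Let $b_1<_S\dots<_S b_l$ be Betti elements. There are systems of relations at
$b_1,\dots,b_l$ which, listed in this order, form a triangular sequence.
\end{lemma}

\begin{proof}
Take any system at $b_1$. For $i\ge2$, fix a monomial $m$ of degree
$b_i-b_{i-1}$. As $m\ne1$, the multiples of $m$ in $\ZZ(b_i)$ lie in a single
$R$-class $C$. Take a system at $b_i$ whose base lies in $C$.

Suppose that $X_a$ occurs in a monomial of degree $b_j$ with $j<i$. Multiplying
this monomial by one of degree $b_{i-1}-b_j$, and then by $m$, we see that $X_a$
occurs in a member of $C$. So $X_a$ occurs in no other $R$-class of $b_i$. Thus
the monomials chosen at $b_i$, other than the base, share no variable with the
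earlier systems. Since the monomials chosen at any one Betti element are
pairwise coprime, the sequence is triangular.
\end{proof}

\begin{proposition}\label{prop:key}
Let $s\in S\setminus\{0\}$ be such that $\{b\in\Betti(S):b\le_S s\}$ is a chain.
Then $e_s=-1$ if $s\in A$, and $e_s=\nc(s)-1$ otherwise.
\end{proposition}

\begin{proof}
Call the chain $\Lambda$, and let $J$ be generated by the relations that
Lemma~\ref{lem:chain} provides for it. By Lemma~\ref{lem:triangular},
\[
 G_J(x)=\frac{\prod_{b\in\Lambda}(1-x^b)^{\nc(b)-1}}{\prod_{a\in A}(1-x^a)} .
\]
By Lemmas~\ref{lem:relations} and~\ref{lem:local}, $e_s$ is the exponent of
$1-x^s$ in this product. That exponent is $-1$ if $s\in A$, it is $\nc(s)-1$ if
$s\in\Betti(S)$, and it is $0=\nc(s)-1$ in the remaining case.
\end{proof}

\subsection{Completing the proofs of Theorems~\ref{thm:generators}
and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:generators}]
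Parts a) and b) were obtained in Section~\ref{sec:gaps}. In c) and d), the
element $j$ has a unique factorization. There is then no Betti element
$b\le_S j$, since multiplication by a monomial of degree $j-b$ would embed
$\ZZ(b)$ in $\ZZ(j)$. So Proposition~\ref{prop:key} applies.
\end{proof}

We call $D\subseteq S$ a \emph{down-set} if it contains every $t\in S$ such that
$t\le_S d$ for some $d\in D$.

\begin{corollary}\label{cor:agree}
Let $D\subseteq S$ be a down-set. If one of the sets $\Betti(S)\cap D$ and
$\E(S)\cap D$ is a chain, then they are equal.
\end{corollary}

\begin{proof}
Otherwise, let $s$ be the least integer that lies in exactly one of them. Note
that $s\notin A\cup\{0\}$. By minimality,
\[
 \{b\in\Betti(S):b<_S s\}=\{d\in\E(S):d<_S s\}.
\]
This set is contained in both $\Betti(S)\cap D$ and $\E(S)\cap D$, so it is a
chain, and it remains one when $s$ is added. Proposition~\ref{prop:key} gives
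$e_s=\nc(s)-1$. Hence $s\in\E(S)$ if and only if $s\in\Betti(S)$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $b$ belong to $\UU(\Betti(S))$ or to $\UU(\E(S))$, and put
$D=\{t\in S:t\le_S b\}$. One of $\Betti(S)\cap D$ and $\E(S)\cap D$ is a chain
containing $b$. By Corollary~\ref{cor:agree} both are, so $b$ belongs to both
$\UU(\Betti(S))$ and $\UU(\E(S))$. Finally, $e_b=\nc(b)-1$ by
Proposition~\ref{prop:key}.
\end{proof}

\begin{example}
The semigroup $S=\langle10,15,16,17,19\rangle$, taken from
\cite[Section 5]{CGHM}, has Betti elements $30$, $32$, $34$, $35$, $36$, $48$
and $57$. Those with $b\le_S48$ form the chain $32<_S48$. Their relations
\[
 X_{15}X_{17}-X_{16}^2,\qquad X_{10}X_{19}^2-X_{16}^3
\]
form a triangular sequence, and $e_{48}=1$. Those with $b\le_S57$ are $30$, $32$
and $57$. They do not form a chain, so Theorem~\ref{thm:main} does not determine
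$e_{57}$. However, their relations
\[
 X_{15}^2-X_{10}^3,\qquad X_{16}^2-X_{15}X_{17},\qquad X_{19}^3-X_{10}^4X_{17}
\]
still form a triangular sequence. This is all that the proof of
Proposition~\ref{prop:key} uses, so $e_{57}=1$.
\end{example}

\section{Betti-sorted and Betti-divisible semigroups}\label{sec:families}

\begin{proof}[Proof of Theorem~\ref{thm:families}]
A subset of $S\setminus\{0\}$ that is a singleton, or a chain under
divisibility, is a chain under $\le_S$. So each of the six conditions in the
theorem makes $\Betti(S)$ or $\E(S)$ a chain under $\le_S$.
Corollary~\ref{cor:agree} with $D=S$ then gives $\Betti(S)=\E(S)$, and the three
equivalences follow.
\end{proof}

\section{An application to cyclotomic semigroups and an open question}
\label{sec:app}

A minimal presentation of $S$ has $\sum_{b\in\Betti(S)}(\nc(b)-1)$ elements, and
$S$ is a \emph{complete intersection} when this number equals $|A|-1$; see
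\cite{RG}.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Since $|\E(S)|\le2$, we have $\UU(\E(S))=\E(S)$.
Theorems~\ref{thm:generators} and~\ref{thm:main} therefore give
$\E(S)\subseteq\Betti(S)$ and
\begin{equation}\label{eq:H}
 \HS(x)=\frac{\prod_{b\in\E(S)}(1-x^b)^{\nc(b)-1}}{\prod_{a\in A}(1-x^a)} .
\end{equation}
As $\PS$ is a polynomial with $\PS(1)=1$, the rational function $\HS$ has a
simple pole at $1$ and no other pole in $\mathbb{C}$. Hence
\begin{equation}\label{eq:count}
 \sum_{b\in\E(S)}(\nc(b)-1)=|A|-1,
\end{equation}
and it suffices to prove that $\Betti(S)=\E(S)$. If $\E(S)$ is a chain, this
follows from Corollary~\ref{cor:agree}. So assume that $\E(S)=\{b,b'\}$, with
$b$ and $b'$ incomparable under $\le_S$.

By Corollary~\ref{cor:agree}, no Betti element lies strictly below $b$. By
Lemma~\ref{lem:relations} with $J=0$, every $t\in S$ with $t<_S b$ then has a
unique factorization. It follows that distinct monomials of degree $b$ are
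coprime, and the same holds for $b'$. Thus the $R$-classes of $b$ and $b'$ are
singletons, and by \eqref{eq:count} the set $W=\ZZ(b)\cup\ZZ(b')$ has $|A|+1$
elements.

Each $a\in A$ divides $b$ or $b'$, for otherwise \eqref{eq:H} would have a pole
at a primitive $a$-th root of unity. It cannot divide both, as $b$ and $b'$ are
incomparable. So $W$ consists of exactly one power of each variable, together
with one further monomial $w$, say of degree $b'$. List any system of relations
at $b$, followed by the system at $b'$ with base $w$. This sequence is
triangular, because the members of $W\setminus\{w\}$ are powers of distinct
variables and those of degree $b'$ are coprime to $w$. By
Lemma~\ref{lem:triangular} and \eqref{eq:H}, the ideal $J$ that it generates
satisfies $G_J=\HS$.

Now let $t\in S\setminus\{b,b'\}$. The space $J_t$ is spanned by binomials
$mu-mv$, where $u-v$ is one of the listed relations and $m\ne1$ is a monomial.
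The two terms of such a binomial lie in the same $R$-class. Therefore
$\nc(t)\le\dim(\Q[X]/J)_t=1$, and $t\notin\Betti(S)$.
\end{proof}

\subsection{An open question}

It is shown in \cite[Section 7]{CGHM} that $S$ is a complete intersection if
both $\UU(\E(S))=\E(S)$ and $\UU(\Betti(S))=\Betti(S)$. By
Theorem~\ref{thm:two}, the second hypothesis is unnecessary when $|\E(S)|\le2$.
The conjecture of \cite{CGM} predicts that it is never needed, but we have not
proved this.

\begin{question}
Does $\UU(\E(S))=\E(S)$ alone imply that $S$ is a complete intersection?
\end{question}

\begin{thebibliography}{9}

\bibitem{CGHM}
A.~Ciolan, P.~A. Garc\'ia-S\'anchez, A.~Herrera-Poyatos and P.~Moree,
\emph{Cyclotomic exponent sequences of numerical semigroups},
Discrete Math. \textbf{345} (2022), 112820. Numbering follows arXiv:2101.08826.

\bibitem{CGM}
E.-A. Ciolan, P.~A. Garc\'ia-S\'anchez and P.~Moree,
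\emph{Cyclotomic numerical semigroups},
SIAM J. Discrete Math. \textbf{30} (2016), 650--668.

\bibitem{GH}
P.~A. Garc\'ia-S\'anchez and A.~Herrera-Poyatos,
\emph{Isolated factorizations and their applications in simplicial affine
semigroups}, J. Algebra Appl. \textbf{19} (2020), 2050082.

\bibitem{Nie}
N.~Niederdrenk,
\emph{Cyclotomic numerical semigroups of embedding dimension four are complete
intersections}, preprint (2026), arXiv:2612.07434.

\bibitem{RG}
J.~C. Rosales and P.~A. Garc\'ia-S\'anchez,
\emph{Numerical Semigroups}, Developments in Mathematics, vol.~20, Springer,
New York, 2009.

\bibitem{Sta}
R.~P. Stanley,
\emph{Hilbert functions of graded algebras},
Adv. Math. \textbf{28} (1978), 57--83.

\bibitem{Xing}
Y.~Xing,
\emph{Cyclotomic numerical semigroups with four minimal generators},
preprint (2026), arXiv:2611.41226.

\end{thebibliography}

\end{document}
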